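# The Ding–Iohara bosonization theorem from one contraction formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Iohara gave explicit formulas for the four families of level one vertex operators of $U_q(\widehat{\mathfrak{sl}}_n)$ associated with the Drinfeld comultiplication. We prove their theorem, including uniqueness and the normalizing constants, for all four families at once. All sixteen intertwining relations follow from one contraction formula and one residue computation. The locality conditions that Ding and Iohara impose turn out to be consequences of the other relations.

## 1. Introduction

**Previous results.** For the standard comultiplication, Koyama [Ko] bosonized the level one vertex operators on the Frenkel–Jing modules [FJ]. There only one component is a single exponential. The main theorem of Ding and Iohara [DI, Theorem 3.4] says that for Drinfeld's comultiplication every component is a single exponential, for types I and II and their duals. They list sixteen relations, twelve of which split into three cases, and state the solution. The verification is not printed.

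I know of no complete published proof of this exact statement. The closest proofs concern quantum toroidal algebras. For $\mathfrak{gl}_1$, Awata, Feigin and Shiraishi [AFS, §§3, 6] prove existence and uniqueness for the analogues of two of the four families, as two theorems with separate lists of relations. Their strategy is extended to $\mathfrak{gl}_n$ in [AKM]. The known method is thus to write out each family's relations and check them by operator product expansions.

**What is new.**

1. We index the four families by two signs. One contraction formula, (9) below, then replaces the whole table of operator products, and one residue computation gives every delta-function term.
2. Uniqueness needs only the Cartan currents and one of the two currents $x^\pm$. In particular, the locality conditions of [DI] need not be imposed.
3. The same residue computation gives the exact value of the two commutators that those locality conditions constrain.

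**Ideas used.** Wick's formula and the use of Heisenberg commutators to fix an exponential are standard. The fields $Y_i,A_i$ and identity (4) are modelled on Frenkel and Reshetikhin [FR1, FR2]. Matching a residue with a neighbouring monomial is familiar from screening operators (see [FJM]) and from [AFS]. Identities (5) and (6) are essentially [DI, Theorem 3.5]. Here they are proved first, directly from the definitions.

We take only definitions from [DI]. The proof does not use that the comultiplication is a homomorphism or that the formulas below define modules. It uses no irreducibility or general existence theorem.

## 2. Statement

Fix $n\ge2$. Throughout, $1\le i\le n-1$ and $0\le j,l\le n-1$. Scalars lie in $\mathbb C(q^{1/2n},z^{1/n})$, where $q,z$ are indeterminates. Put
$$[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad \delta(u)=\sum_{k\in\mathbb Z}u^k,\qquad \zeta^x=\exp\big(\pi\sqrt{-1}\,(n-1)x\big).$$
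Fractional powers are taken factorwise: $(q^aw)^x=q^{ax}w^x$. We identify the signs $\pm$ with $\pm1$.

### Fock spaces and currents

Let $\alpha_i$, $\Lambda_i$ and $Q$ be the simple roots, fundamental weights and root lattice of $\mathfrak{sl}_n$. Put $\Lambda_0=\Lambda_n=0$. The oscillators $a_{i,k}$, $k\neq0$, satisfy
$$[a_{i,k},a_{i',k'}]=\delta_{k+k',0}\,[(\alpha_i,\alpha_{i'})k]\,[k]/k .$$
The matrix $\big([(\alpha_i,\alpha_{i'})k]/[k]\big)$ is invertible, since at $q=1$ it is the Cartan matrix. So there are unique linear combinations $a^*_{i,k}$ of $a_{1,k},\dots,a_{n-1,k}$ with
$$[a^*_{i,k},a_{i',-k}]=\delta_{ii'}\,[k]/k\qquad(k\ne0).\tag{1}$$

The twisted group algebra of the weight lattice has invertible generators $E_m=e^{\alpha_m}$ for $2\le m<n$, and $E_n=e^{\Lambda_{n-1}}$. Generators with adjacent indices anticommute, and all other pairs commute. For a weight $\beta$, let $e^\beta$ be the ordered monomial $E_2^{m_2}\cdots E_n^{m_n}$ of weight $\beta$. In particular, put
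$$E_1=e^{\alpha_1}=E_2^{-2}E_3^{-3}\cdots E_{n-1}^{-(n-1)}E_n^{\,n}.$$
The Fock space $\mathcal F_l$ is spanned by polynomials in the $a_{i,-k}$, $k>0$, times the vectors $e^\beta$, $\beta\in\Lambda_l+Q$. We set $\mathcal F_n=\mathcal F_0$ and $\partial_\lambda e^\beta=(\lambda,\beta)e^\beta$.

An *exponential* is an expression $P=\exp(P_-)\exp(P_+)D$. Here $P_-$ is linear in creation operators, $P_+$ is linear in annihilation operators, and $D$ is a product of factors $u^{\partial_\lambda}$. Exponentials form an abelian group under the normal ordered product $:\ :$, which adds the exponents and multiplies the $D$'s. Powers of exponentials are always taken in this group. For $s=\pm$, define
$$Y_i^s(w)=\ :\!\exp\Big(\sum_{k\ne0}a^*_{i,k}\,q^{-s|k|/2}w^{-k}\Big)\!:\,w^{-\partial_{\Lambda_i}},\qquad Y_0^s=Y_n^s=1,$$
$$A_i^s(w)=\ :\!\exp\Big(\sum_{k\ne0}\frac{a_{i,k}}{[k]}\,q^{-s|k|/2}w^{-k}\Big)\!:\,w^{-\partial_{\alpha_i}}.$$
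The Frenkel–Jing currents, of level $c=1$, are
$$x_i^\pm(w)=w\,e^{\pm\alpha_i}A_i^\pm(w)^{\mp1},\qquad K_i^\pm(w)=\exp\Big(\mp(q-q^{-1})\sum_{k>0}a_{i,\mp k}w^{\pm k}\Big)q^{\mp\partial_{\alpha_i}}.$$
In the notation of [DI], $K_i^+=\varphi_i$ and $K_i^-=\psi_i$.

### The intertwining equations

Given $i$ and $j$, write
$$d=\delta_{j,i-1}-\delta_{j,i},\qquad z_i=q^iz,\qquad t=q^{-d}z_i,$$
$$f(w)=\frac{q^dw-q^{-d}z_i}{w-z_i}=\Big(\frac{qw-t}{w-qt}\Big)^{d}.$$
The vector representation $V_z$ has basis $|j\rangle$ and level $c=0$. The currents act by
$$x_i^\pm(w)|j\rangle=\delta_{d,\pm1}\,\delta(w/z_i)\,|j\mp1\rangle\Big|_{d\to-d},$$
that is, $x_i^+(w)|i\rangle=\delta(w/z_i)|i-1\rangle$ and $x_i^-(w)|i-1\rangle=\delta(w/z_i)|i\rangle$, while the other basis vectors are killed. The current $K_i^\pm(w)$ multiplies $|j\rangle$ by $f(w)$, expanded in powers of $w^{\pm1}$.

Drinfeld's comultiplication is
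$$\begin{aligned}
\Delta x_i^+(w)&=x_i^+(w)\otimes1+K_i^+(wq^{c_1/2})\otimes x_i^+(wq^{c_1}),\\
\Delta x_i^-(w)&=1\otimes x_i^-(w)+x_i^-(wq^{c_2})\otimes K_i^-(wq^{c_2/2}),\\
\Delta K_i^\pm(w)&=K_i^\pm(wq^{\mp c_2/2})\otimes K_i^\pm(wq^{\pm c_1/2}),
\end{aligned}$$
where $c_1,c_2$ are the levels of the two factors. Fix $l$, and label the four vertex operators by signs $s,\eta$:

| $X$ | map | $s$ | $\eta$ |
|---|---|---|---|
| $\Phi$ | $\mathcal F_{l+1}\to\mathcal F_l\otimes V_z$ | $-$ | $+$ |
| $\Psi$ | $\mathcal F_{l+1}\to V_z\otimes\mathcal F_l$ | $+$ | $+$ |
| $\Phi^*$ | $\mathcal F_l\otimes V_z\to\mathcal F_{l+1}$ | $-$ | $-$ |
| $\Psi^*$ | $V_z\otimes\mathcal F_l\to\mathcal F_{l+1}$ | $+$ | $-$ |

Let $X_j$ be the component of $X$ along $|j\rangle$. As usual, it takes values in the completed Fock space, and identities are identities of matrix elements. Write
$$B\circ C=BC\ \text{ if }\eta=1,\qquad B\circ C=CB\ \text{ if }\eta=-1.$$
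The condition that $X$ commutes with the currents reads, in components,
$$X_j\circ K_i^\pm(w)=f(q^{\mp s/2}w)\;K_i^\pm(w)\circ X_j,\tag{C}$$
$$X_j\circ x_i^{s}(w)-f(w)\,x_i^{s}(w)\circ X_j=\delta_{d,\eta s}\;\delta(w/z_i)\,X_{j+d},\tag{S}$$
$$X_j\circ x_i^{-s}(w)-x_i^{-s}(w)\circ X_j=\delta_{d,-\eta s}\;\delta(qw/z_i)\,K_i^{-s}(q^{1/2}w)\circ X_{j+d}.\tag{O}$$
These are the sixteen relations of [DI]. Two conventions are needed for them to make sense.

*Expansions.* A rational coefficient is expanded in the same direction as the operator product it multiplies. In (C) this means powers of $w^{\pm1}$. Matrix elements of $X_jx_i^\pm(w)$ are Laurent series at $w=0$, and those of $x_i^\pm(w)X_j$ are Laurent series at $w=\infty$. So in (S) we expand $f$ at $\infty$ if $\eta=1$, and at $0$ if $\eta=-1$. For $\Phi$ and $\Psi^*$ this is the expansion supplied by $\Delta$. For $\Psi$ and $\Phi^*$, the expansion supplied by $\Delta$ would give an undefined product of series running in opposite directions.

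*The two exceptional relations.* If $X=\Psi$ or $\Phi^*$ and $j=i$, the right side of (O) is a delta function times an infinite series, and is undefined. As in the Remark preceding [DI, Theorem 3.4], this case of (O) is replaced by the locality condition
$$(w-q^{i+1}z)\,[X_i,x_i^{-s}(w)]=0.\tag{L}$$

Finally, $X$ is *normalized* if the matrix element of $X_l$ between the highest vectors $e^{\Lambda_l}$ and $e^{\Lambda_{l+1}}$ is $1$.

### The theorem

Define
$$M_j=\ :\!Y_{j+1}^s(q^jz)\,Y_j^s(q^{j+1}z)^{-1}\!:\,,\qquad L_j=E_{j+1}^{-\eta}\cdots E_{n-1}^{-\eta}E_n^{\eta},\qquad T_j=\kappa_jL_j\,\zeta^{\eta\partial_{\Lambda_1}},$$
where
$$\kappa_j=\begin{cases}(-q)^{j-l}\,(-1)^{\binom{n-l-1}2}\,\zeta^{-(n-l-1)/n}\,z^{(n-l-1)/n}&\text{if }\eta=1,\\[2pt] (-1)^{\binom{n-l}2}\,\zeta^{(n-l)/n}\,q^l z^{l/n}&\text{if }\eta=-1.\end{cases}$$

**Theorem.** *In each of the four cases, equations* (C) *and* (S) *have exactly one normalized solution, namely*
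$$X_j=T_jM_j^{\eta}.\tag{2}$$
*This solution also satisfies*
$$X_j\circ x_i^{-s}(w)-x_i^{-s}(w)\circ X_j=\delta_{d,-\eta s}\;\delta(w/t)\,K_i^{\eta}(q^{d/2}w)\circ X_{j+d}.\tag{3}$$

Outside the two exceptional cases, (3) is exactly (O): either both right sides vanish, or $d=1$ and $\eta=-s$. In the exceptional cases $t=q^{i+1}z$, so (3) implies (L). Hence the four vertex operators exist, are unique, and are given by (2).

Written out,
$$\begin{aligned}M_j={}&\exp\Big(\sum_{k>0}(a^*_{j+1,-k}-q^{k}a^*_{j,-k})\,q^{-sk/2}(q^jz)^{k}\Big)\\ &\times\exp\Big(\sum_{k>0}(a^*_{j+1,k}-q^{-k}a^*_{j,k})\,q^{-sk/2}(q^jz)^{-k}\Big)\,(q^{j+1}z)^{\partial_{\Lambda_j}}(q^jz)^{-\partial_{\Lambda_{j+1}}},\end{aligned}$$
with $a^*_{0,k}=a^*_{n,k}=0$. So (2) gives the four formulas of [DI, Theorem 3.4] with the same constants. Our $L_j$ is their $e^{\eta(\Lambda_j-\Lambda_{j+1})}$; the sign convention at $j=0$ is discussed in §4.

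## 3. Proof

Let $X_j$ be defined by (2), and put $\theta=(1+\eta)/2$.

### Step 1. Neighbouring components

We have
$$\frac{a_{i,k}}{[k]}=(q^k+q^{-k})a^*_{i,k}-a^*_{i-1,k}-a^*_{i+1,k},$$
because by (1) both sides have the same commutator with every $a_{i',-k}$. Together with $\alpha_i=2\Lambda_i-\Lambda_{i-1}-\Lambda_{i+1}$, this says
$$A_i^s(w)=\ :\!Y_i^s(qw)\,Y_i^s(q^{-1}w)\,Y_{i-1}^s(w)^{-1}\,Y_{i+1}^s(w)^{-1}\!:.\tag{4}$$
At $w=z_i$ the right side is $:\!M_{i-1}M_i^{-1}\!:$. Therefore
$$M_j=\ :\!M_{j+d}\,A_i^s(z_i)^d\!:.\tag{5}$$
Adding the exponents in the definition of $A_i^\pm$ also gives
$$K_i^\pm(w)=\ :\!A_i^+(q^{\mp1/2}w)^{-1}A_i^-(q^{\pm1/2}w)\!:.\tag{6}$$

The lattice factors satisfy
$$T_jE_i=(-1)^dE_iT_j,\qquad T_j\circ E_i^{\eta d}=q^{-\theta d}\,T_{j+d}.\tag{7}$$
To see this, note that squares of generators are central in the twisted group algebra. So the factors of $E_1$ commute, $e^{-\alpha_1}=E_1^{-1}$, and $E_1$ is a central element times $E_3E_5\cdots$. It follows that
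$$E_1E_m=(-1)^{\delta_{m,2}+(n-1)\delta_{m,n}}E_mE_1\qquad(2\le m\le n).\tag{8}$$
Passing $\zeta^{\eta\partial_{\Lambda_1}}$ across $E_i$ gives the sign $(-1)^{(n-1)\delta_{i,1}}$. Hence in the chain
$$E_1,\ \dots,\ E_{n-1},\ E_n^\eta\zeta^{\eta\partial_{\Lambda_1}}$$
neighbours anticommute and all other pairs commute. Up to a scalar, $T_j$ is the product of members $j+1,\dots,n$ of this chain, each to the power $\pm1$. It contains exactly one neighbour of $E_i$ if $d\neq0$, and otherwise none or two. This proves the first formula in (7).

For the second, use $L_{i-1}=E_i^{-\eta}L_i$. If $\eta=1$, it gives $T_i=-qE_iT_{i-1}=qT_{i-1}E_i$. If $\eta=-1$, it gives $T_i=E_i^{-1}T_{i-1}$. These are the required identities for $d=\pm1$, and the case $d=0$ is trivial.

### Step 2. The contraction formula

Let $P,P'$ be exponentials, and let $T,T'$ act only on the lattice factor, with $T'$ of weight $\mu'$. Wick's formula is
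$$(TP)(T'P')=\exp\big([P_+,P'_-]\big)\,D(\mu')\cdot TT':\!PP'\!:\,,$$
where $D(\mu')$ is the eigenvalue of $D$ on $e^{\mu'}$. It follows from $e^Be^C=e^{[B,C]}e^Ce^B$ for scalar $[B,C]$.

Apply it to $X_j$ and $x_i^r(w)$, where $r=\pm$. Put
$$\nu=-\eta rd\in\{0,\pm1\},\qquad h=\frac{r+s}2,\qquad N(w)=w\,(T_j\circ E_i^r):\!M_j^\eta A_i^r(w)^{-r}\!:.$$
The matrix elements of $N(w)$ are Laurent polynomials in $w$.

By (1), only the factor $Y_i^s(t)^{\eta d}$ of $M_j^\eta$ contributes to the contraction. Also, the weight of $T_j$ pairs with $r\alpha_i$ to give $\nu$. So the Wick scalars of $X_jx_i^r(w)$ and $x_i^r(w)X_j$ are, respectively,
$$t^\nu\exp\Big(-\nu\sum_{k>0}\frac{(q^{-h}w/t)^k}{k}\Big),\qquad w^\nu\exp\Big(-\nu\sum_{k>0}\frac{(q^{-h}t/w)^k}{k}\Big).$$
By (7), the two orders of $T_j$ and $E_i^r$ differ by $(-1)^\nu$. Hence
$$\boxed{\;X_j\,x_i^r(w)=\eta^\nu\,(t-q^{-h}w)^\nu\,N(w),\qquad x_i^r(w)\,X_j=\eta^\nu\,(q^{-h}t-w)^\nu\,N(w),\;}\tag{9}$$
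expanded at $w=0$ and at $w=\infty$ respectively.

If $r=-s$ then $h=0$, and if $r=s$ then $h=s$. So the quotient of the two rational prefactors is
$$\Big(\frac{t-q^{-h}w}{q^{-h}t-w}\Big)^{\nu}=\begin{cases}1&\text{if }r=-s,\\ f(w)^\eta&\text{if }r=s.\end{cases}\tag{10}$$

### Step 3. The relations

**Relation (C).** Wick scalars are multiplicative in each argument. By (6), the scalars for $X_j$ and $K_i^\pm(w)$ are therefore the products of those for $x_i^+(q^{\mp1/2}w)$ and $x_i^-(q^{\pm1/2}w)$. The two signs $(-1)^\nu$ cancel, so by (10) the quotient of the scalars for the two orders is $f(q^{\mp s/2}w)^\eta$. Both scalars are power series in $w^{\pm1}$, because $K_i^\pm(w)$ is. This proves (C).

**Relations (S) and (3).** Take $r=s$ for (S) and $r=-s$ for (3). By (9) and (10), the left side is in both cases $N(w)$ times the difference of the two expansions of a single rational function, the prefactor of $X_j\circ x_i^r(w)$.

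If $\nu\ge0$, this function is a polynomial, so the left side is zero. The right side is zero too, since $d\ne\eta r$.

Now let $\nu=-1$, that is, $r=\eta d$. The prefactor is $\eta\, q^{\theta h}/(p-w)$, where $p=q^{\eta h}t$. The expansion of $1/(p-w)$ at $0$ minus its expansion at $\infty$ is $w^{-1}\delta(w/p)$. For $\eta=-1$ the two expansions occur in the opposite order, which cancels the sign $\eta$. Using (5) and (7), the left side is therefore
$$q^{\theta h}\,w^{-1}\delta(w/p)\,N(w)=q^{\theta(h-d)}\,\delta(w/p)\;T_{j+d}:\!M_{j+d}^\eta\,A_i^s(z_i)^{r}A_i^r(p)^{-r}\!:.\tag{11}$$

- If $r=s$, then $h=\eta d$. So $p=z_i$ and $\theta(h-d)=0$. The two $A$'s cancel, and (11) equals $\delta(w/z_i)X_{j+d}$. This is (S).
- If $r=-s$, then $h=0$ and $p=t$. Put $u=q^{d/2}t$, so that $z_i=q^{\eta r/2}u$ and $t=q^{-\eta r/2}u$. By (6), the two $A$'s multiply to $K_i^\eta(u)$. Moreover,
$$q^{-\theta d}\,T_{j+d}:\!M_{j+d}^\eta K_i^\eta(u)\!:\ =K_i^\eta(u)\circ X_{j+d}.$$
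Indeed, the oscillators on the right are already normally ordered, and for $\eta=1$ moving $q^{-\partial_{\alpha_i}}$ past $T_{j+d}$ gives $q^{-d}$. This is (3).

### Step 4. Uniqueness up to a scalar

Let $X'$ be any solution of (C) and (S). The constant terms of (C) show that $X'_j$ shifts weights by the same amount as $X_j$.

After dividing by these constant terms, (C) has the form $X'_jP(w)=g(w)P(w)X'_j$. Here $P$ is the oscillator part of $K_i^\pm$, and $g$ is a scalar series with constant term $1$. Hence
$$X'_j\log P=(\log g+\log P)X'_j.$$
So each $[a_{i,k},X'_j]$ is a scalar multiple of $X'_j$, with the same scalar as for $X_j$.

Moving creation operators to the left and annihilation operators to the right now determines all matrix elements of $X'_j$ from those between the vectors $e^\beta$. For $X_j$, the latter are nonzero whenever the weights match. Thus $X'_j=X_j\lambda_j$, where $\lambda_j$ acts on the weight $\beta$ subspace by a scalar $\lambda_j(\beta)$.

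Multiplying (S) by $w-z_i$ removes the delta function:
$$(w-z_i)\,X'_j\circ x_i^s(w)=(q^dw-q^{-d}z_i)\,x_i^s(w)\circ X'_j.$$
The same identity holds for $X_j$, and by (9) its sides are then nonzero on $e^\beta$. Replacing $X_j$ by $X'_j$ multiplies one side by $\lambda_j(\beta)$ and the other by $\lambda_j(\beta+s\alpha_i)$. These two scalars are therefore equal. Since the $\alpha_i$ generate $Q$, each $\lambda_j$ is constant.

Finally, for each $i$ choose $j\in\{i-1,i\}$ with $d=\eta s$. Then (S) gives $\lambda_{i-1}=\lambda_i$. So $X'$ is a scalar multiple of $X$.

### Step 5. The normalization

For $0\le m\le n$,
$$e^{\Lambda_m}=E_{m+1}^{-1}E_{m+2}^{-2}\cdots E_{n-1}^{-(n-m-1)}E_n^{\,n-m}.$$
For $m=0$ this holds by the definition of $E_1$. Multiply on the left by $L_l$ and collect equal letters. Each power of $E_b$ with $b<n$ passes a single $E_{b+1}^{\pm1}$. The only other sign is the extra one in (8), when $E_1$ passes $E_n$. Thus
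$$\begin{aligned}L_l\,e^{\Lambda_{l+1}}&=(-1)^{\binom{n-l-1}2}e^{\Lambda_l}&&(\eta=1),\\ L_l\,e^{\Lambda_l}&=(-1)^{\binom{n-l}2}\zeta^{-\delta_{l,0}}\,e^{\Lambda_{l+1}}&&(\eta=-1).\end{aligned}\tag{12}$$

Now use $(\Lambda_a,\Lambda_b)=a(n-b)/n$ for $0\le a\le b\le n$. The factor $(q^{l+1}z)^{\partial_{\Lambda_l}}(q^lz)^{-\partial_{\Lambda_{l+1}}}$ of $M_l$ acts on $e^{\Lambda_{l+1}}$ by $z^{-(n-l-1)/n}$, and on $e^{\Lambda_l}$ by $q^lz^{l/n}$. The operator $\zeta^{\partial_{\Lambda_1}}$ acts on these two vectors by $\zeta^{(n-l-1)/n}$ and $\zeta^{(n-l)/n-\delta_{l,0}}$ respectively.

Multiplying these factors, raised to the power $\eta$, by the scalar in (12) gives $\kappa_l^{-1}$ in both cases. So $X$ is normalized, and the theorem is proved. $\qquad\blacksquare$

## 4. Two remarks on the original statement

**The sign at $j=0$.** For $j\ge1$, $L_j$ is the ordered monomial $e^{\eta(\Lambda_j-\Lambda_{j+1})}$. For $j=0$, formula (12) gives $L_0=(-1)^{\binom{n-1}2}e^{-\eta\Lambda_1}$. The symbol $e^{\eta(\Lambda_0-\Lambda_1)}$ in [DI, Theorem 3.4] must be read as $L_0$. If it is read as an ordered monomial, the printed formula violates its own normalization for $l=0$ and $n\equiv0,3\pmod4$.

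**The exceptional relations.** In the two exceptional cases, (3) reads
$$[\Psi_i,x_i^-(w)]=\delta\Big(\frac w{q^{i+1}z}\Big)\varphi_i(q^{-1/2}w)\,\Psi_{i-1},\qquad [x_i^+(w),\Phi_i^*]=\delta\Big(\frac w{q^{i+1}z}\Big)\Phi^*_{i-1}\,\psi_i(q^{-1/2}w).$$
These commutators are nonzero and supported at $w=q^{i+1}z$, whereas the formal right side of (O) is supported at $w=q^{i-1}z$. So Ding and Iohara's modification of (O) in these cases is necessary.

It also has a simple interpretation. Let $\Delta'$ agree with $\Delta$ on the $K_i^\pm$, and put
$$\begin{aligned}\Delta'x_i^+(w)&=x_i^+(w)\otimes1+K_i^-(wq^{-c_1/2})\otimes x_i^+(wq^{-c_1}),\\ \Delta'x_i^-(w)&=1\otimes x_i^-(w)+x_i^-(wq^{-c_2})\otimes K_i^+(wq^{-c_2/2}).\end{aligned}$$
This is $\Delta$ conjugated by the involution that fixes the central generator $q^{c/2}$ and sends $q\mapsto q^{-1}$, $x_i^\pm(w)\mapsto x_i^\pm(w^{-1})$, $K_i^\pm(w)\mapsto K_i^\mp(w^{-1})$. For $\Psi$ and $\Phi^*$, the component equations for $\Delta'$ are exactly (C), (S) and (3), with the expansions used above. Thus, as identities of formal series, $\Phi$ and $\Psi^*$ intertwine $\Delta$, while $\Psi$ and $\Phi^*$ intertwine $\Delta'$.
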